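\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\def\Ass{\operatorname{Ass}}
\def\depth{\operatorname{depth}}
\def\supp{\operatorname{supp}}
\def\lk{\operatorname{lk}}
\def\val{\operatorname{val}}
\def\Cov{\operatorname{Cov}}
\def\Tr{\operatorname{Tr}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\a{{\mathbf a}}
\def\b{{\mathbf b}}
\def\c{{\mathbf c}}
\def\e{{\mathbf e}}
\def\w{{\mathbf w}}
\def\F{{\mathcal F}}
\def\L{{\mathcal L}}
\def\U{{\mathcal U}}
\def\DD{{\mathcal D}}
\def\D{{\Delta}}
\def\G{{\Gamma}}
\def\La{{\Lambda}}

\begin{document}

\title[Integrally closed and symbolic powers of edge ideals]{Associated primes and depth of integrally closed and symbolic powers of edge ideals}
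\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam and Trung described the associated primes of every power of an edge ideal by ear decompositions, and Wang and Lu extended their theorem to a depth formula. We carry this theory over to filtrations lying between the ordinary and the symbolic powers. For the integral closures of the powers we compute the depth at every monomial prime, and hence all associated primes, from ear decompositions of bipartite double covers and a parity term. In particular, their depth function is non-increasing. For the symbolic powers we prove Muta's conjecture that their depth is at least that of the ordinary powers, and we show that their depth function can increase.
\end{abstract}

\maketitle

\section*{Introduction}

Let $I$ be the edge ideal of a simple graph $\G$ on $V=\{1,\dots,n\}$ in the polynomial ring $R=k[x_1,\dots,x_n]$. It has three natural filtrations
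$$I^t\subseteq\overline{I^t}\subseteq I^{(t)},$$
given by the powers, their integral closures and the symbolic powers. This work is motivated by the problem of reading off the associated primes and the depth of each of these ideals from $\G$.

For the ordinary powers the problem has been solved. For a vertex cover $F$ put $P_F=(x_i\mid i\in F)$. Let $\G_U$ and $N[U]$ denote the induced subgraph and the closed neighborhood of $U\subseteq V$. Lam and Trung \cite[Theorem 4.4]{LT} proved that $P_F$ is an embedded prime of $I^t$ exactly when $F$ is minimal among the covers containing $N[U]$, where $\G_U$ is strongly non-bipartite (it has no bipartite component) and an invariant $\mu^*(\G_U)$, defined by ear decompositions, is less than $t$. Recently, Wang and Lu \cite[Theorem 1.1]{WL} showed that this is the depth zero case of the formula
\begin{equation}\label{WL}
\depth R/I^t=\min\{b(\G_U)+\delta(U)\mid U\in\U,\ \mu(\G_U)<t\}.
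\end{equation}
Here $\U$ consists of the sets $U$, including $\emptyset$, for which $\G_U$ has no isolated vertex, $b$ counts bipartite components, and $\delta(U)$ is the depth of $R/(I+(x_i\mid i\in N[U]))$. The number $\mu$ is the ear invariant studied by Frank \cite{Fr}, which we recall in Section 2.

Much less is known for the other two filtrations. For $\overline{I^t}$ there are bounds for the indices of stability \cite{MaT}, and the depth function is non-increasing if $\G$ has a leaf \cite{CHH}. Chau, H\`a and Vu \cite{CHV} characterized the socle monomials of $R/\overline{I^t}$ by a Hall condition. They showed that $\Ass(I^t)$ and $\Ass(\overline{I^t})$ are incomparable in general, and pointed out that a counterpart of the theorem of Lam and Trung is missing. For $I^{(t)}$, Muta \cite[Conjecture 1.6]{Mu} conjectured that $\depth R/I^{(t)}\ge\depth R/I^t$ and proved this for $t\le3$.

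We treat all three filtrations by one method. For integral closures, the right invariant of a graph $\La$ turns out to be $\mu(\La\times K_2)$, where $\La\times K_2$ is the bipartite double cover. It has to be supplemented by a parity term. Call an integer vector an {\em interior weight} of $\La$ if it is a combination, with positive real coefficients, of the incidence vectors of all edges. Let $\sigma(\La)$ be the least odd coordinate sum of an interior weight. Put $\varepsilon_t(\La)=1$ if $\La$ is non-bipartite and $\sigma(\La)>2t$, and $\varepsilon_t(\La)=0$ otherwise.
\medskip

\noindent{\bf Theorem \ref{closure}}. For every graph $\G$ and every $t\ge1$,
$$\depth R/\overline{I^t}=\min\{b(\G_U)+\varepsilon_t(\G_U)+\delta(U)\mid U\in\U,\ \mu(\G_U\times K_2)<2t\}.$$

It follows that this depth function is non-increasing. By localization we obtain the associated primes. Call a non-bipartite graph {\em exceptional} if it has an even number of non-bipartite components and $\mu(C\times K_2)$ is odd for each such component $C$. A connected graph is never exceptional.
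\medskip

\noindent{\bf Theorem \ref{associated}}. Let $F$ be a cover of $\G$. Then $P_F\in\Ass(\overline{I^t})$ if and only if $F$ is a minimal cover, or $F$ is minimal among the covers containing $N[U]$ for some $U\ne\emptyset$ such that $\G_U$ is strongly non-bipartite, $\mu(\G_U\times K_2)<2t$ and, if $\G_U$ is exceptional, $\sigma(\G_U)<2t$.
\medskip

The last condition cannot be omitted. It is the only part of the description that we have not been able to express by ear decompositions.
\medskip

\noindent{\bf Example}. Let $\G$ consist of two disjoint triangles. The double cover of a triangle is a hexagon, which has $\mu=3$. Hence $\mu(\G\times K_2)=6$. The interior weights of a triangle have sums $3,5,6,7,\dots$, so that $\sigma(\G)=9$. The depth function of the integral closures is $2,1,1,1,0,0,\dots$, whereas that of the powers is $2,1,0,0,\dots$.
\medskip

Our second result says that the right-hand side of \eqref{WL} is a lower bound for a whole class of filtrations, and that the necessity part of the theorem of Lam and Trung holds for all of them (Theorem \ref{general}). In particular, Muta's conjecture is true, and so is its analogue for integral closures.
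\medskip

\noindent{\bf Theorem \ref{symbolic}}. For every graph $\G$ and every $t\ge1$,
$$\depth R/I^{(t)}\ge\max\{\depth R/I^t,\ \depth R/\overline{I^t}\}.$$

It remains to ask whether the third depth function is non-increasing as well. This holds for very well-covered graphs and for graphs with a leaf \cite{KTY}. It fails for general squarefree monomial ideals \cite{NT}, but the case of edge ideals has remained open; see \cite{MT} for recent positive results. We show that the answer is negative.
\medskip

\noindent{\bf Theorem \ref{increase}}. For every power $m\ge25$ of $5$, there are a connected graph $\G$ and an integer $t$ such that, over every field,
$$\depth R/I^{(t)}<81m^2\quad\text{and}\quad\depth R/I^{(t+1)}\ge 2m^3/5.$$

Like \cite{WL} and \cite{DG}, we start from Takayama's formula and separate the support of a multidegree from the rest of the graph. For ordinary powers, the complexes that live on the support are treated in \cite{WL} by means of secant complexes. Our new tool is a vanishing theorem that uses only formal properties of the filtration. Its proof combines Frank's idea of contracting strong ends \cite{Fr} with a repeated crown reduction. A single crown reduction for degree complexes appears in \cite[Lemma 3.2]{DG}. The graphs of Theorem \ref{increase} contain the shift graphs which Alon \cite{Al} used to show that maximum independent sets can be hard to hit.

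The paper has five sections. Section 1 reduces the depth of a filtration to the homology of complexes attached to weighted graphs. Section 2 proves the vanishing theorem for these complexes. Integral closures are treated in Section 3 and the comparison with symbolic powers in Section 4. Section 5 constructs the increasing symbolic depth functions.

Throughout, $k$ is an arbitrary field and $N(U)$ is the set of vertices adjacent to some vertex of $U$. For $\a\in\NN^V$ we write $\a(U)=\sum_{i\in U}a_i$ and $|\a|=\a(V)$, and $\a_U$ is obtained from $\a$ by setting the entries outside $U$ equal to zero. The unit vectors are $\e_i$, and an {\em edge vector} is $\e_i+\e_j$ for an edge $\{i,j\}$. Our reference for matching theory is \cite{LP}.

\section{Degree complexes of filtrations}

The aim of this section is to express the depth of a filtration by complexes which depend only on weighted induced subgraphs.

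We first fix our conventions on homology. Call a family $\F$ of subsets of a finite set {\em convex} if it contains every set lying between two of its members. Such a family spans a subquotient of the augmented chain complex of a simplex over $k$. We denote its homology by $H_i(\F)$, {\em graded by cardinality}. Thus $H_i=\widetilde H_{i-1}$ for a simplicial complex. Let $h(\F)$ be the least $i$ with $H_i(\F)\neq0$. If there is none, $\F$ is {\em acyclic} and $h(\F)=\infty$. Besides the usual long exact sequences we use two standard facts.

\begin{enumerate}
\item[(H1)] $\F$ is acyclic if it has a {\em free} element, that is, an element whose addition and deletion both preserve $\F$.
\item[(H2)] For a fixed set $E$, the chain complex of $\F$ has a filtration whose quotients are those of the families $\{T\in\F\mid T\cap E=A\}$. So if $H_i(\F)\ne0$, then $H_i\ne0$ for one of these families.
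\end{enumerate}

For a monomial ideal $J$ and $\a\in\NN^V$, the {\em degree complex} $\D_\a(J)$ consists of the sets $F$ with $x^\a\notin JR[x_i^{-1}\mid i\in F]$. Takayama's formula for local cohomology \cite{Ta} gives
\begin{equation}\label{Tak}
\depth R/J=\min_{\a,\ F\in\D_\a(J)}\{|F|+h(\lk_{\D_\a(J)}F)\}=\min_\a\depth k[\D_\a(J)],
\end{equation}
where the zero module has infinite depth.

\begin{Definition}
An {\em order function} on $\G$ is a map $\omega:\NN^V\to\mathbb R_{\ge0}$ such that
\begin{enumerate}
\item[(a)] $\omega(\a+\b)\ge\omega(\a)+\omega(\b)$, with equality if the supports of $\a$ and $\b$ are disjoint and not joined by an edge;
\item[(b)] $\omega(\a+\e_i)\le\omega(\a)+1$ and $\omega(p\e_i)=0$ for all $i\in V$ and $p\in\NN$;
\item[(c)] $\omega$ takes the value $1$ on every edge vector.
\end{enumerate}
Its {\em filtration} consists of the ideals $J_t=(x^\a\mid\omega(\a)\ge t)$, $t=1,2,\dots$.
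\end{Definition}

The weighted matching number $\nu$, its fractional relaxation $\nu^*$ and the minimum weight $\tau$ of a vertex cover are order functions. Their filtrations are $I^t$, $\overline{I^t}$ and $I^{(t)}$. Every order function satisfies $\nu\le\omega\le\tau$. By K\"onig's theorem, $\omega(\a)=\tau(\a)$ is therefore an integer whenever $\G_{\supp\a}$ is bipartite.

Fix an order function $\omega$. For $\a$ with support $W$ we define the simplicial complex
$$K_t(\a)=\{T\subseteq W\mid \a(T)+\omega(\a_{W\setminus T})<t\}.$$
Note that $K_t(0)=\{\emptyset\}$ for $t\ge1$, and that the link of $T$ is $K_{t-\a(T)}(\a_{W\setminus T})$.

If $F$ is an independent set and $p$ is large, then
\begin{equation}\label{loc}
\omega\Big(\a+p\sum_{i\in F}\e_i\Big)=\a(N(F))+\omega(\a_{V\setminus N(F)}).
\end{equation}
Indeed, $\ge$ follows by matching the weight of $N(F)$ into $F$. For $\le$, delete $N(F)$ by means of (b), after which the vertices of $F$ are isolated. Consequently,
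$$\D_\a(J_t)=\{F\text{ independent}\mid N(F)\cap W\in K_t(\a)\}.$$

\begin{Theorem}\label{reduction}
Let
$$D_t=\min\{h(K_s(\a))+\delta(\supp\a)\mid \supp\a\in\U,\ 1\le s\le t\}.$$
Then $\depth R/J_t\ge D_t$, with equality if the minimum is attained for $s=t$. In particular, $D_t=\min_{s\le t}\depth R/J_s$.
\end{Theorem}

\begin{proof}
For $U\subseteq V$ put $R(U)=R/(I+(x_i\mid i\in N(U)))$. If $U\in\U$, then $\depth R(U)=\delta(U)$. We first show that
\begin{equation}\label{isolated}
h(K_s(\b))+\depth R(U)\ge D_t
\end{equation}
for $s\le t$ and every $\b$, where $U=\supp\b$. Let $E$ be the set of isolated vertices of $\G_U$ and $U'=U\setminus E$. By (H2), $h(K_s(\b))\ge h(K_{s'}(\b_{U'}))$ for some $s'\le s$. Moreover, $R(U)$ is the Stanley--Reisner ring of the star of $E$ in the complex of $R(U')$, so that $\depth R(U)\ge\delta(U')$. This proves \eqref{isolated}.

Now let $W=\supp\a$, $K=K_t(\a)$ and $\D=\D_\a(J_t)$. Consider the minimal multigraded free resolution of the ideal
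$$L=(y^{W\setminus T}\mid T\in K)\subseteq k[y_i\mid i\in W].$$
Its basis elements have squarefree degrees $U\subseteq W$. By \cite[Theorem 1.34]{MS}, the number of those in homological degree $j$ is $\dim H_j(\lk_K(W\setminus U))$. Replace each of them by a copy of $R(U)$. Using the transposed matrices of scalar coefficients and the natural surjections $R(U')\to R(U)$ for $U'\subseteq U$, we obtain a cochain complex $C$ of $R$-modules.

In a multidegree whose support $F$ is independent, $C$ is the dual of the strand of the resolution in degree $W\setminus N(F)$. Its cohomology is therefore $k$, in degree $0$, if $N(F)\cap W\in K$, and zero otherwise. Hence
$$0\to k[\D]\to C^0\to C^1\to\cdots$$
is exact. By \eqref{isolated}, every summand of $C^j$ has depth at least $D_t-j$. Thus $\depth k[\D]\ge D_t$, and \eqref{Tak} gives $\depth R/J_t\ge D_t$.

Suppose that $W\in\U$ and $h(K)+\delta(W)=D_t$. The summands with $U=W$ form a subcomplex $C'$, whose differential is zero because the resolution is minimal. So the local hypercohomology of $C'$ is nonzero in degree $D_t$. That of $C/C'$ vanishes in degree $D_t-1$. It follows that $k[\D]$ has nonzero local cohomology in degree $D_t$.

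For the last assertion, choose $s\le t$ at which the minimum is attained. Then $D_t=D_s=\depth R/J_s$.
\end{proof}

Following \cite{LT}, the {\em core} of a cover $F$ is $c(F)=F\setminus N(V\setminus F)$.

\begin{Lemma}\label{core}
Let $S=k[x_i\mid i\in c(F)]$, and let $J'_t\subseteq S$ be the filtration of the restriction of $\omega$ to $\G_{c(F)}$. Then
$$\min_{s\le t}\depth S/J'_s\le\depth (R/J_t)_{P_F}\le\depth S/J'_t.$$
\end{Lemma}

\begin{proof}
Apply \eqref{loc} to $V\setminus F$. It shows that the middle term is the depth of the quotient of $k[x_i\mid i\in F]$ by the monomials $x^\a$ with $\a(F\setminus c(F))+\omega(\a_{c(F)})\ge t$. As an $S$-module, this quotient is a finite direct sum of modules $S/J'_s$ with $s\le t$, and $S/J'_t$ occurs.
\end{proof}

\section{Ear decompositions and a vanishing theorem}

In this section we show that $K_t(\a)$ is acyclic unless $t$ exceeds an ear invariant of the support of $\a$.

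A {\em generalized ear decomposition} of a connected graph \cite{LT} builds up all vertices from a single one by adding walks. The ends of each walk are old vertices and its inner vertices are new and distinct. Closed walks of length $2$ are allowed. For a graph $\La$ with $v$ vertices and $c$ components, put
$$\mu(\La)=(\varphi+v-c)/2,$$
where $\varphi$ is the least total number of even walks in such decompositions of the components. Equivalently, $\mu(\La)$ is the least value of $\sum\lfloor\ell/2\rfloor$, summed over the lengths $\ell$ of the walks.

A {\em $T$-join} is a set of edges whose vertices of odd degree are those of $T$. By Frank's theorem \cite{Fr}, applied after doubling all edges, $\mu(\La)$ is the largest size of a minimum $T$-join, as $T$ varies; see also \cite[Section 2.2]{WL}.

A graph is {\em factor-critical} if the deletion of any vertex leaves a perfect matching. A connected bipartite graph is {\em elementary} if every edge lies in a perfect matching. Equivalently, its sides have equal size and every nonempty proper subset of one side has more neighbors than elements. It is also equivalent that the deletion of any one vertex from each side leaves a perfect matching \cite[Theorem 4.1.1]{LP}.

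Let $\La$ have no isolated vertex, and let $\lambda(\La)$ be the least sum $|\a|$ of an interior weight $\a$. This number is additive on components. Call a real vector $\w$ {\em admissible} if $w_i+w_j\ge0$ for all edges. By cone duality, $\a$ is interior if and only if $\a\cdot\w\ge0$ for all admissible $\w$, with equality only when $w_i+w_j=0$ for all edges. For $\theta>0$, the {\em level vector} of $\w$ has the entry $\operatorname{sign}w_i$ if $|w_i|\ge\theta$, and $0$ otherwise. The level vectors of an admissible vector $\w$ are admissible, and $\w$ is a positive combination of them. Hence it suffices to test vectors with entries $0,\pm1$.

The next lemma collects known facts; compare \cite{Fr, LTT, WL}.

\begin{Lemma}\label{mu}
Let $\La$ be connected.

{\rm(i)} Adding edges does not increase $\mu(\La)$. If $\La'$ is obtained by contracting disjoint connected subgraphs $\La_i$, then $\mu(\La)\le\mu(\La')+\sum\mu(\La_i)$.

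{\rm(ii)} If $\La$ is factor-critical on $2l+1$ vertices, or elementary bipartite on $2l$ vertices, then $\mu(\La)\le l$.

{\rm(iii)} If $\La$ is bipartite with an edge, then $\lambda(\La)=2\mu(\La)$. Moreover, if $\c$ is interior and $x,x'$ lie on the same side, then $\c+\e_x-\e_{x'}$ is a sum of edge vectors.
\end{Lemma}

\begin{proof}
For (i) use joins: a join of $\La'$ can be lifted and then corrected inside the $\La_i$. The graphs in (ii) have $\varphi=0$ and $\varphi\le1$, respectively \cite[Theorems 5.5.1 and 4.1.6]{LP}.

For (iii), let $\c$ be interior, and replace each vertex $i$ by $c_i$ nonadjacent copies. The new graph has a fractional perfect matching that is positive on all edges, so it is elementary. Projecting its joins to $\La$ gives $\mu(\La)\le|\c|/2$. Deleting a copy of $x'$ and a copy of a neighbor of $x$ gives the last assertion.

Conversely, take the second, fourth, \dots\ edges of every walk of an optimal decomposition, and let $\c$ be the sum of these $\mu(\La)$ edge vectors. Let $\w$ be admissible with $\c\cdot\w=0$, and change its sign on one side of $\La$. The resulting function is constant on the chosen edges, hence monotone along every walk. By induction on the walks, it is constant. So $\c$ is interior.
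\end{proof}

We need a structure that is dual to ear decompositions.

\begin{Definition}
Rooted sets and branches of $\La$ are defined recursively.

A {\em rooted set} is a vertex set $Z$, together with a nonempty {\em root} $X\subseteq Z$ and a partition of $Z\setminus X$ into branches. We require that every edge leaving $Z$ starts in $X$, that every branch has an edge to $X$, and that no edge joins two of the branches.

A {\em branch} is a disjoint union $D$ of $2l+1$ rooted sets $Z_i$ whose contraction turns $\La_D$ into a factor-critical graph. It is {\em simple} if $l=0$ and the root is independent.

Their {\em values} are $\val Z=\sum_D(\val D+1)$, summed over the branches of $Z$, and $\val D=l+\sum_i\val Z_i$.
\end{Definition}

For a rooted set $Z$, let $\La_Z^0$ be the graph $\La_Z$ without the edges inside the root. Call $Z$ {\em good} if $\La^0_Z$ is connected and $\mu(\La_Z^0)\le\val Z$. The {\em quotient} of a partition of the vertices into rooted sets is obtained by contracting each of them to a node. We put a loop at a node if its root is not independent. Independent sets of nodes are understood to carry no loops.

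\begin{Lemma}\label{structure}
Let $\La$ be a connected graph on $W$.

{\rm(i)} $W$ can be made a branch with $\val W\ge\mu(\La)$.

{\rm(ii)} If $\La$ is non-bipartite, then $W$ has a partition into good rooted sets $Z_1,\dots,Z_r$ such that the branches at all levels are simple and every nonempty independent set of nodes has more neighbors than elements.
\end{Lemma}

\begin{proof}
We start with the partition into single vertices, which are good, and use the following merging step. Suppose that we have a nonempty family of disjoint and pairwise nonadjacent branches made of nodes. Suppose that each has a neighboring node, and that the number of neighboring nodes is at most the number of branches. Choose a minimal nonempty subfamily $\DD$ with the last property. Then $\DD$ has exactly $|\DD|$ neighboring nodes, and the bipartite graph between $\DD$ and these nodes is elementary.

Merge $\DD$ and these nodes into one rooted set. Its root is the union of the roots of the neighboring nodes, and its branches are their branches together with $\DD$. By Lemma \ref{mu}(i) and (ii), we have $\mu(\La_D)\le\val D$ for $D\in\DD$, and the new rooted set is good.

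(i) Ignore loops, and suppose that the quotient is not factor-critical. Then it has a nonempty set $A$ of nodes whose deletion leaves at least $|A|$ factor-critical components. This follows from the Gallai--Edmonds theorem \cite[Theorem 3.2.1]{LP}. If there is a perfect matching, one applies that theorem after deleting a node, which is then added to $A$. So we can merge. When the process stops, $W$ is a branch, and $\mu(\La)\le\val W$ by Lemma \ref{mu}.

(ii) Merge as long as some nonempty independent set of nodes has at most as many neighbors as elements, regarding its members as simple branches. Each member has a neighbor: the quotient is connected, and if it has only one node, then that node has a loop because $\La$ is non-bipartite.
\end{proof}

\begin{Proposition}\label{double}
If $\La$ has no isolated vertex, then $\lambda(\La)=\mu(\La\times K_2)$. In the situation of Lemma \ref{structure}{\rm(ii)}, this number equals $r+2\sum\val Z_i$.
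\end{Proposition}

\begin{proof}
By Lemma \ref{mu}(iii) we may assume that $\La$ is connected and non-bipartite. Put $v=r+2\sum\val Z_i$. If $\a$ is interior for $\La$, then $(\a,\a)$ is interior for $\La\times K_2$. Hence $\mu(\La\times K_2)\le\lambda(\La)$. It remains to prove $\lambda(\La)\le v\le\mu(\La\times K_2)$.

In the root $X_i$ of $Z_i$ choose an end $x_i$ of an edge which leaves $Z_i$ or lies in $X_i$. The graph $\La^0_{Z_i}$ is bipartite, with $X_i$ on one side. Let $\c_i$ be an interior weight of it with $|\c_i|\le2\val Z_i$, where $\c_i=0$ if $|Z_i|=1$. We claim that $\a=\sum(\c_i+\e_{x_i})$ is interior.

Let $\w$ be admissible with entries $0,\pm1$ and $\a\cdot\w\le0$. Let $\bar w_i$ be its maximum on $X_i$. By Lemma \ref{mu}(iii),
$$\c_i\cdot\w+w_{x_i}\ge\bar w_i.$$
The nodes with $\bar w_i=-1$ are independent, and their neighbors have $\bar w_j=1$. Since $\sum\bar w_i\le0$, all $\bar w_i$ vanish. By the choice of $x_i$ we get $w_{x_i}=0$, and then $\c_i\cdot\w=0$. As $\c_i$ is interior and $\La_{Z_i}^0$ is connected, $\w=0$. This proves the claim, and $\lambda(\La)\le|\a|\le v$.

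Now let $Z$ be one of the $Z_i$ or a branch at any level. Its root is layer $0$, the roots of its branches form layer $1$, and so on. For $\epsilon\in\ZZ_2$ define a vector $\w_{Z,\epsilon}$ on the vertex set $W\times\ZZ_2$ of $\La\times K_2$. It has the entry $(-1)^d$ at $(u,\epsilon+d)$ for $u$ in layer $d$ of $Z$, and is zero elsewhere. This vector is admissible and positive on some edge. So $\c\cdot\w_{Z,\epsilon}\ge1$ for every interior weight $\c$ of $\La\times K_2$.

Add these vectors, once for every $Z_i$ and twice for each of the $\sum\val Z_i$ branches. The sum is $(1,\dots,1)$. Hence $|\c|\ge2v$, and $\mu(\La\times K_2)\ge v$ by Lemma \ref{mu}(iii).
\end{proof}

We can now prove the vanishing theorem.

\begin{Theorem}\label{vanishing}
Let $W=\supp\a\in\U$ and $\La=\G_W$. Assume that $K_t(\a)$ is not acyclic.

{\rm(i)} If $\omega$ takes integer values, then $\mu(\La)<t$.

{\rm(ii)} If $\omega(2\b)=2\omega(\b)$ for all $\b$, then $\lambda(\La)<2t$.
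\end{Theorem}

\begin{proof}
Give each component of $\La$ the structure of Lemma \ref{structure}(i), except that in case (ii) the non-bipartite components get the structure of Lemma \ref{structure}(ii). In both cases, $\omega$ is an integer on every vector supported in a branch. For $T\subseteq W$ put
$$g_T(\b)=\b(T)+\omega(\b_{W\setminus T}).$$
This function has property (a) of an order function, increases by at most $1$ when a unit vector is added, and is at least $1$ on edge vectors. A set $T$ lies in $K_t(\a)$ if and only if $g_T(\a)<t$.

We claim that there is $T\in K_t(\a)$ such that every rooted set $Z$ of the structure, with root $X$, satisfies
\begin{equation}\label{root}
g_T(\a_Z-\e_x)\ge\val Z\quad\text{for all }x\in X.
\end{equation}
Note first that if \eqref{root} holds for the rooted sets of a branch $D$, then
\begin{equation}\label{branch}
g_T(\a_D)\ge g_T(\a_D-\e_y)\ge\val D
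\end{equation}
for every $y$ in one of their roots. To see this, match the other $2l$ rooted sets by $l$ edges and use superadditivity.

We treat the rooted sets from the inside out, keeping a non-acyclic subfamily $\F$ of $K_t(\a)$. When we come to $Z$, we use (H2) to prescribe $T\cap(Z\setminus X)$ in such a way that $\F$ stays non-acyclic. At this moment nothing has been prescribed on $X$. For each branch $D$ of $Z$, the number $g_T(\a_D)$ is now fixed, and \eqref{branch} holds. Call $D$ {\em tight} if $g_T(\a_D)=\val D$. Otherwise $g_T(\a_D)\ge\val D+1$. For a family $\DD$ of tight branches, let $X(\DD)$ be the set of their neighbors in $X$.

Suppose that $\a(X(\DD))\le|\DD|$ for some $\DD\ne\emptyset$. Choose $\DD$ minimal and put $Y=X(\DD)$. Then $\a(Y)=|\DD|$. By Hall's theorem we can choose one edge from each $D\in\DD$ to $Y$ such that every $x\in Y$ is used $a_x$ times. By \eqref{branch}, removing one unit at the end of this edge in $D$ does not lower $g_T(\a_D)$. Since each $D\in\DD$ is a union of components of $\La-Y$, we obtain
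$$g_T(\a)\ge\a(Y)+g_T(\a_{W\setminus Y}).$$
The reverse inequality always holds. So $g_T(\a)$ does not depend on $T\cap Y$, and every vertex of $Y$ is free in $\F$. This contradicts (H1).

Hence $\a(X(\DD))>|\DD|$ for all $\DD\neq\emptyset$. For any $x\in X$, Hall's theorem now matches the tight branches into the weight $\a_X-\e_x$. Every branch $D$, with its matching edge if it is tight, contributes at least $\val D+1$ to $g_T(\a_Z-\e_x)$. Thus \eqref{root} holds for all $T\in\F$. The final family $\F$ is not empty, which proves the claim.

Fix such a $T$ and a component $C$ of $\La$. If $C$ is a branch, then $g_T(\a_C)\ge\mu(C)$ by \eqref{branch}. Summing over the components proves (i). In case (ii), this gives $2g_T(\a_C)\ge\lambda(C)$ for the bipartite components.

Let $C$ be a non-bipartite component in case (ii), with nodes $Z_1,\dots,Z_r$. Every set $A$ of nodes has at least $|A|$ neighbors, as one sees by applying Lemma \ref{structure}(ii) to $A\setminus N(A)$. So some permutation sends every node to an adjacent one. It yields $r$ edges of $C$, with repetitions allowed, which have exactly two ends $x_i,x_i'$ in the root of each $Z_i$. Therefore
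$$2g_T(\a_C)=g_T(2\a_C)\ge r+\sum_i\big(g_T(\a_{Z_i}-\e_{x_i})+g_T(\a_{Z_i}-\e_{x'_i})\big)\ge\lambda(C)$$
by \eqref{root} and Proposition \ref{double}. Summing over the components proves (ii).
\end{proof}

It remains to bound the degree in which homology can occur.

\begin{Lemma}\label{join}
{\rm(i)} Let $\a=\a'+\a''$, where the supports are disjoint and not joined by an edge, and $\omega$ takes integer values on vectors supported in $\supp\a'$. Assume that $h(K_s(\a'))\ge p$ and $h(K_s(\a''))\ge q$ for all $s$. Then $h(K_t(\a))\ge p+q$. If equality holds, then $h(K_s(\a'))=p$ and $h(K_{t+1-s}(\a''))=q$ for some $1\le s\le t$.

{\rm(ii)} If $W=\supp\a\in\U$, then $h(K_t(\a))\ge b(\G_W)$.
\end{Lemma}

\begin{proof}
The complex $K_t(\a)$ is the union of the joins $K_s(\a')*K_{t+1-s}(\a'')$ for $s=1,\dots,t$. The $s$-th join meets the union of the earlier ones in $K_{s-1}(\a')*K_{t+1-s}(\a'')$. As $h$ is additive on joins, (i) follows from the Mayer--Vietoris sequence.

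By (i), it suffices to prove (ii) when $\G_W$ is connected and bipartite. Then $K_t(\a)$ is generated by the covers of $\G_W$ of weight less than $t$. These are nonempty, so $K_t(\a)\ne\{\emptyset\}$.
\end{proof}

\section{Integral closures of powers}

In this section $\omega=\nu^*$, so that $J_t=\overline{I^t}$. We compute the minimum in Theorem \ref{reduction}.

By linear programming duality, $\a(T)+\nu^*(\a_{W\setminus T})$ is the least weight of a fractional vertex cover $y\in[0,1]^W$ with $y=1$ on $T$. Substitute $\w=2y-(1,\dots,1)$ and pass to level vectors. We see that $T\in K_t(\a)$ if and only if
\begin{equation}\label{LP}
|\a|+\a\cdot\w<2t\quad\text{for some admissible $\w\in\{0,\pm1\}^W$ with $\w=1$ on $T$.}
\end{equation}
In this section, all admissible vectors $\w$ have entries $0,\pm1$. If $W\in\U$, every nonzero one has an entry $1$.

\begin{Lemma}\label{parity}
Let $\a$ be an interior weight of a connected non-bipartite graph such that no $\a+\e_v$ is interior. Then $\a\cdot\w=1$ for an admissible $\w$ without zero entries. In particular, $|\a|$ is odd.
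\end{Lemma}

\begin{proof}
We have $\a\cdot\w\ge1$ for every admissible $\w\ne0$. Call $\w$ {\em tight} if equality holds. By assumption, every vertex $v$ has $w_v=-1$ for some tight $\w$. If two tight vectors $\w,\w'$ share an entry $1$, then $\w+\w'$ is the sum of its two nonzero level vectors, and both must be tight. In particular, $\w\vee\w':=\operatorname{sign}(\w+\w')$ is tight.

Let $\w$ be tight with maximal support. If it has a zero entry, there is an edge $\{u,v\}$ with $w_u=1$ and $w_v=0$. Choose a tight $\w'$ with $w'_v=-1$. Then $w'_u=1$, and $(\w\vee\w')\vee\w$ is tight with a larger support. This is a contradiction.
\end{proof}

\begin{Corollary}\label{sigma}
Let $\La$ be a non-bipartite graph without isolated vertices which is not exceptional. Then $\sigma(\La)<2t$ if and only if $\mu(\La\times K_2)<2t$.
\end{Corollary}

\begin{proof}
We use Proposition \ref{double}. If $\lambda(\La)$ is odd, then $\sigma(\La)=\lambda(\La)$. Otherwise $\lambda$ is even on some non-bipartite component, and Lemma \ref{parity} gives $\sigma(\La)=\lambda(\La)+1$.
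\end{proof}

\begin{Theorem}\label{closure}
For every graph $\G$ and every $t\ge1$,
$$\depth R/\overline{I^t}=\min\{b(\G_U)+\varepsilon_t(\G_U)+\delta(U)\mid U\in\U,\ \mu(\G_U\times K_2)<2t\}.$$
\end{Theorem}

\begin{proof}
The right-hand side is non-increasing in $t$. By Theorem \ref{reduction} and Proposition \ref{double}, it suffices to prove two statements for $U\in\U$, $\La=\G_U$ and $b=b(\La)$.

\begin{enumerate}
\item[(A)] If $\supp\a=U$ and $K_t(\a)$ is not acyclic, then $\lambda(\La)<2t$ and $h(K_t(\a))\ge b+\varepsilon_t(\La)$.
\item[(B)] If $\lambda(\La)<2t$, then $h(K_t(\a))=b+\varepsilon_t(\La)$ for some $\a$ with support $U$.
\end{enumerate}
Both are trivial for $U=\emptyset$. Let $\La'$ be the union of the bipartite components of $\La$ and $\La''$ the rest, and write $\a=\a'+\a''$ accordingly.

(A) By Theorem \ref{vanishing} and Lemma \ref{join}(ii), we only need to show that $\sigma(\La)<2t$ if $\La''\neq\emptyset$ and $h(K_t(\a))=b$. By Lemma \ref{join}(i), there are $s,s'$ with $s+s'=t+1$ such that $K_s(\a')$ is not acyclic and $K_{s'}(\a'')=\{\emptyset\}$. The first condition gives $\lambda(\La')\le2s-2$, since $\lambda(\La')$ is even.

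By \eqref{LP}, the second condition says that
$$\a''\cdot\w\ge2s'-|\a''|\ge1$$
for every nonzero admissible $\w$ on $\La''$. Hence $\a''$ is interior. If $|\a''|$ is even, then $\a''\cdot\w\ge2$, so that $\a''+\e_v$ is interior for any vertex $v$ of $\La''$. In both cases $\La''$ has an interior weight of odd sum at most $2s'-1$. Thus $\sigma(\La)\le2t-1$.

(B) Adding an edge vector to an interior weight gives an interior weight. If $\varepsilon_t(\La)=0$, we can therefore choose an interior $\a$ with $|\a|=2t-2$ when $\La$ is bipartite, and with $|\a|=2t-1$ otherwise. If $\varepsilon_t(\La)=1$, then $\lambda(\La)$ is even, and we choose an interior $\a$ with $|\a|=2t-2$.

In all cases, $K_t(\a)$ consists of sets $T$ for which $\a(T)+\nu^*(\a_{U\setminus T})$ exceeds its minimum $|\a|/2$ by at most $1/2$. The contribution of a bipartite component is an integer, so it must be minimal. By \eqref{LP}, this means that $T$ meets at most one side of that component. Hence $K_t(\a)$ is the join of $b$ complexes, each a union of two disjoint simplices, with a complex $K''$ on $\La''$. So $h(K_t(\a))=b+h(K'')$.

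If $\varepsilon_t(\La)=0$, then $K''=\{\emptyset\}$ by \eqref{LP}. Let $\varepsilon_t(\La)=1$. Then no $\a+\e_v$ is interior. By Lemma \ref{parity}, every component of $\La''$ has odd weight and contains a vertex of $K''$. As $|\a''|$ is even, there are at least two components. By \eqref{LP}, no face of $K''$ meets two of them. Thus $K''$ is disconnected and $h(K'')=1$.
\end{proof}

\begin{Corollary}\label{monotone}
The function $\depth R/\overline{I^t}$ is non-increasing. For every cover $F$, the depth of $(R/\overline{I^t})_{P_F}$ is given by the formula of Theorem \ref{closure} for the graph $\G_{c(F)}$.
\end{Corollary}

\begin{proof}
The first statement is clear from the formula. The second then follows from Lemma \ref{core}.
\end{proof}

\begin{Theorem}\label{associated}
Let $F$ be a cover of $\G$. Then $P_F\in\Ass(\overline{I^t})$ if and only if $F$ is a minimal cover, or $F$ is minimal among the covers containing $N[U]$ for some $U\ne\emptyset$ such that $\G_U$ is strongly non-bipartite, $\mu(\G_U\times K_2)<2t$ and, if $\G_U$ is exceptional, $\sigma(\G_U)<2t$.
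\end{Theorem}

\begin{proof}
By Corollary \ref{monotone}, $P_F$ is associated if and only if some $U$ contributes zero to the formula for $\G_{c(F)}$. The term $\delta(U)$ vanishes exactly when $U$ dominates $\G_{c(F)}$. By \cite[Lemma 4.3]{LT}, this means that $F$ is minimal among the covers containing $N[U]$. The set $U=\emptyset$ gives the minimal covers. For $U\neq\emptyset$, the other two terms vanish exactly when $\G_U$ is strongly non-bipartite and $\sigma(\G_U)<2t$. Now apply Corollary \ref{sigma}.
\end{proof}

\section{Comparison with symbolic powers}

The vanishing theorem shows that the ordinary powers are extremal among the filtrations of integer-valued order functions.

\begin{Theorem}\label{general}
Let $J_t$ be the filtration of an integer-valued order function. Then
$$\depth(R/J_t)_{P_F}\ge\depth(R/I^t)_{P_F}$$
for every cover $F$ and every $t\ge1$. In particular, $\Ass(J_t)\subseteq\Ass(I^t)$.
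\end{Theorem}

\begin{proof}
By Theorem \ref{vanishing}(i) and Lemma \ref{join}(ii), the number $D_t$ is at least the right-hand side of \eqref{WL}. By Theorem \ref{reduction}, $\min_{s\le t}\depth R/J_s\ge\depth R/I^t$. Apply this to $\G_{c(F)}$, and use Lemma \ref{core} for both filtrations.
\end{proof}

The integrality assumption is necessary, since $\Ass(\overline{I^t})\not\subseteq\Ass(I^t)$ in general \cite{CHV}. The function $\tau$ satisfies both hypotheses of Theorem \ref{vanishing}, which leads to a stronger result.

\begin{Theorem}\label{symbolic}
For every graph $\G$ and every $t\ge1$,
$$\depth R/I^{(t)}\ge\max\{\depth R/I^t,\ \depth R/\overline{I^t}\}.$$
More precisely, let $b'$ count non-bipartite components. Then $\depth R/I^{(t)}$ is at least
$$\min\{b(\G_U)+2b'(\G_U)+\delta(U)\mid U\in\U,\ \mu(\G_U)<t,\ \mu(\G_U\times K_2)<2t\}.$$
\end{Theorem}

\begin{proof}
Let $\omega=\tau$ and $U=\supp\a\in\U$. The complex $K_s(\a)$ is generated by covers of $\G_U$. Any two covers of a non-bipartite graph meet. Hence $h(K_s(\a))\ge2$ if $\G_U$ is connected and non-bipartite. By Lemma \ref{join}, $h(K_s(\a))\ge b(\G_U)+2b'(\G_U)$ in general. The second assertion now follows from Theorems \ref{reduction} and \ref{vanishing}. It implies the first by \eqref{WL} and Theorem \ref{closure}, because $\varepsilon_t\le b'$.
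\end{proof}

\section{Increasing symbolic depth functions}

Theorem \ref{reduction} computes $\min_{s\le t}\depth R/I^{(s)}$. The aim of this section is to show that this minimum can be much smaller than $\depth R/I^{(t)}$.

\begin{Theorem}\label{increase}
For every power $m\ge25$ of $5$, there are a connected graph $\G$ and an integer $t$ such that, over every field,
$$\depth R/I^{(t)}<81m^2\quad\text{and}\quad\depth R/I^{(t+1)}\ge 2m^3/5.$$
\end{Theorem}

Thus the depth increases as soon as $m\ge625$. We shall construct a graph $H$ whose maximum independent sets carry a fragile homology class, and whose independent sets of the next size destroy this class. Additional vertices then force almost every vertex of $H$ to have positive weight, so that few multidegrees need to be examined.

Let $\L$ be a family of subsets of a nonempty set $W$. We denote by $\Cov(\L,W)$ the family of the subfamilies of $\L$ with union $W$, and by $\Tr(\L,W)$ the family of the subsets of $W$ meeting all members of $\L$. Then
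\begin{equation}\label{dual}
H_i(\Cov(\L,W))\cong H_i(\Tr(\L,W)).
\end{equation}
Indeed, the two sides compute $\operatorname{Tor}_i(k[y]/(y^A\mid A\in\L),k)$ in degree $W$, by the Taylor and the Koszul complex, respectively.

Let $Y_x$, $x\in\ZZ_9$, be nonempty finite sets. A {\em word of type} $i\in\ZZ_9$ is a choice of a value in $Y_x$ for each of the four {\em positions} $x=i,\dots,i+3$. Let $\Omega$ be the set of all words. For $y\in Y_x$, the {\em star} $S(x,y)$ is the set of words with the value $y$ at position $x$. Every word lies in four stars and is the only word in their intersection.

\begin{Lemma}\label{stars}
{\rm(i)} If $\L$ is the family of all stars, then $\Cov(\L,\Omega)$ is not acyclic.

{\rm(ii)} Let $Z\subseteq\Omega$ involve at most three types. Let $Q$ be a nonempty set of stars which includes all stars meeting $Z$. Assume that whenever $Q$ contains all stars at a position $x$, some word with the position $x$ has all its stars in $Q$. Then the following family is acyclic:
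$$\{T\mid Z\subseteq T\subseteq\Omega,\ T\text{ meets every star not in }Q\}.$$
\end{Lemma}

\begin{proof}
Call a position {\em full} for a collection of stars if the collection contains all stars at that position.

(i) A collection covers $\Omega$ if and only if its full positions meet every interval of four elements of $\ZZ_9$. So the Euler characteristic equals $\pm\sum(-1)^{|X|}$, summed over the sets $X\subseteq\ZZ_9$ meeting all these intervals. The remaining sets are $\emptyset$ and, for $j\ge1$, exactly $9\binom4{j-1}$ sets of size $j$. Their alternating sum is $1$. Hence the Euler characteristic is $\pm1$.

(ii) A word outside $Z$ with all its stars in $Q$ is free. So we may assume that $Z$ is exactly the set of words with all their stars in $Q$. Let $\Theta$ be the set of types in $Z$. Call a position {\em touched} if it has a star in $Q$. Then $\Theta$ is the set of types all of whose positions are touched. By \eqref{dual}, it suffices to show that the family $\mathcal C$ of the collections of stars outside $Q$ which cover $\Omega\setminus Z$ is acyclic.

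Suppose that a touched position $x$ belongs to no type in $\Theta$. By assumption there are $S(x,y)\in Q$ and $S(x,y')\notin Q$. Given a word $u\in S(x,y')$, change $y'$ to $y$. The new word is not in $Z$, and any star outside $Q$ that covers it also covers $u$. Hence $S(x,y')$ is free in $\mathcal C$.

Otherwise $\Theta\ne\emptyset$, and the touched positions are those of the types in $\Theta$. Every star outside $Q$ at a touched position is then the only such star containing a certain word, so it belongs to all members of $\mathcal C$. Given these stars, a collection lies in $\mathcal C$ if and only if every type outside $\Theta$ has a full untouched position.

An untouched position $x$ serves the four types $x-3,\dots,x$, none of which lies in $\Theta$. If $\mathcal C\neq\emptyset$, then $\ZZ_9\setminus\Theta$ is a union of such intervals. It is therefore a single interval of length $6$, $7$ or $8$. The first and the last untouched position must be full, and these two suffice. Any star at an untouched position between them is free.
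\end{proof}

Now we construct $H$. Since cubing permutes the units modulo $m^2$, we can choose $q$ with $8m^2\le q<9m^2$ and $4q^3\equiv1\pmod{m^2}$. Put
$$Y_x=\ZZ_q,\qquad M=4q^3,\qquad \ell=(M-1)/m^2.$$
There are $9q^4$ words and $9q$ stars. Each star has $M$ words, and two different stars share at most $3q^2$ words.

Let $\ZZ_q$ act by adding the same element to the four values of a word. Each type consists of $q^3$ orbits of size $q$, and an orbit meets a star at most once. Cut some orbits into two parts with at least $4m^2$ words each, so that the number of pieces of each type becomes a multiple of $\ell$. This is possible as $\ell\le q^3$. We call the pieces {\em cells}, and we group the cells of each type into {\em blocks} of $\ell$ cells. There are more than $9m^2/4$ blocks.

Label the words of each cell surjectively by the ordered pairs of distinct elements of $\{1,\dots,2m\}$. The graph $H$ on $\Omega$ has two kinds of edges:
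\begin{itemize}
\item Two words of the same cell are adjacent if their labels are equal, or if the second entry of one label is the first entry of the other.
\item Two words of different blocks are adjacent if they lie in no common star.
\end{itemize}
Every star is independent, and every word has at least two neighbors.

Up to repeated labels, a cell is the shift graph used in \cite{Al}. Its maximum independent sets have $m^2$ words, one for each label in $X\times X^c$, where $|X|=m$. Hence a block has independence number $M-1$. We shall use two properties of a cell.
\begin{enumerate}
\item[(C1)] Any $m$ words are avoided by a maximum independent set.
\item[(C2)] For two different words, some maximum independent set contains the first and avoids the second.
\end{enumerate}
For (C1), let $X$ contain the second entries of the labels. (C2) is clear for equal labels. For different labels $(i,j)$ and $(i',j')$, take $i\in X$ and $j\notin X$, and moreover $i'\notin X$ if $i'\ne i$, and $j'\in X$ otherwise.

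\begin{Lemma}\label{large}
Every independent set $A$ of $H$ with $|A|\ge M-2$ lies in a star or in a block.
\end{Lemma}

\begin{proof}
Suppose not. Given a block $B$, pick a word of $A\setminus B$. Its four stars contain $A\cap B$, so $|A\cap B|\le4\ell$. Now fix $u\in A$, and choose $u_S\in A\setminus S$ for each star $S$ of $u$. A word of $A$ outside the blocks of these five words lies in a star $S$ of $u$ and in a star of $u_S$. Thus $|A|\le20\ell+48q^2<M-2$.
\end{proof}

We obtain $\G$ from $H$ by adding, for every pair of different words, $m^3$ {\em new vertices} adjacent to exactly these two words. Put $t=|\Omega|-M+1$.

For an independent set $A$ of $H$, let $F_A$ consist of $A$ and of all new vertices not adjacent to $A$. Given $\a\in\NN^V$ and $s$, call $A$ {\em light} if $\a(V\setminus F_A)<s$. Then $\D=\D_\a(I^{(s)})$ is the union of the simplices $F_A$ with $A$ light. Let $\L_W$ be the family of light subsets of $W\subseteq\Omega$.

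\begin{Lemma}\label{nerve}
{\rm(i)} If $F\in\D$ and $0<|F|<m^3$, then $\lk_\D F$ is acyclic.

{\rm(ii)} There are exact sequences
$$\bigoplus_WH_i(\Cov(\L_W,W))\to H_{i-1}(\D)\to H_i(\Cov(\L_\Omega,\Omega))\to\bigoplus_WH_{i-1}(\Cov(\L_W,W)),$$
where $W$ runs through the subsets of $\Omega$ that miss exactly one word.
\end{Lemma}

\begin{proof}
A nonempty collection of simplices $F_A$ has a common vertex if and only if the union of the sets $A$ misses at least two words. (If the common vertex is a word, its neighbors are missed.) In this case there are at least $m^3$ common vertices. So the links in (i) are cones.

By the nerve theorem and the exact sequence of the nerve inside a simplex, $H_{i-1}(\D)$ is the $i$-th homology of the family of the collections of light sets whose union misses at most one word. Separating the collections with union $\Omega$ gives (ii).
\end{proof}

\begin{Proposition}\label{cases}
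Let $s=t+1$, let $\a$ be arbitrary, and let $W\subseteq\Omega$ miss at most one word. If $H_i(\Cov(\L_W,W))\ne0$, then $5i+1>9m^3/4$.
\end{Proposition}

\begin{proof}
Deleting a word of weight zero from a light set leaves a light set. So such a word in $W$ would be free in $\Tr(\L_W,W)$. By \eqref{dual}, all words of weight zero lie outside $W$. Let $z\in\{0,1\}$ be their number.

Put $d_u=\max\{a_u-1,0\}$ for $u\in\Omega$, and call $u$ {\em marked} if $d_u>0$. Let $d(A)=\sum_{u\in A}d_u$, and let $o(A)$ be the total weight of the new vertices adjacent to $A$. An independent set $A\subseteq W$ is light if and only if
\begin{equation}\label{light}
M-|A|+d(\Omega\setminus A)+o(A)\le1+z.
\end{equation}
Let $P$ be the set of words adjacent to a new vertex of positive weight. By \eqref{light}, every $A\in\L_W$ has $|A|\ge M-2$ and $|A\cap P|\le4$. By Lemma \ref{large}, it lies in a star or a block.
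\smallskip

{\em Case 1}: $d(\Omega)\ge z+2$.

Choose at most three words whose $d$-weights add up to at least $z+2$. Every $A\in\L_W$ contains one of them. So the union of $\L_W$ has at most $3(4M+\ell q)<|W|$ words, and $\Cov(\L_W,W)$ is empty.
\smallskip

{\em Case 2}: $d(\Omega)\le z$.

Since $H_i\ne0$, the set $W$ is covered by $i$ light sets, whence $|P\cap W|\le4i$. By \eqref{dual} there is $T\in\Tr(\L_W,W)$ with $|T|=i$. Every independent set of $M-1$ words in $W\setminus P$ is light. Hence $T\cup P\cup(\Omega\setminus W)$ meets all maximum independent sets of every block. By (C1) it has more than $m$ words in each block. Thus $5i+1>9m^3/4$.
\smallskip

{\em Case 3}: $d(\Omega)=z+1$.

We show that $\Tr(\L_W,W)$ is acyclic. There are one or two marked words, and \eqref{light} becomes
\begin{equation}\label{light2}
M-|A|+o(A)\le d(A).
\end{equation}
Let $B$ be the union of the blocks containing marked words. Every member of $\L_W$ that lies in a block lies in $B$. Consider the sets $Z$ with $\Omega\setminus W\subseteq Z\subseteq B\cup(\Omega\setminus W)$ which meet all these members, and put
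$$\F_Z=\{T\mid Z\subseteq T\subseteq\Omega,\ T\text{ meets all members of }\L_W\}.$$
Up to a shift, $\Tr(\L_W,W)$ is the union of the families $\F_Z$, and $\F_Z\cap\F_{Z'}=\F_{Z\cup Z'}$. By Mayer--Vietoris, it suffices to show that each $\F_Z$ is acyclic.

Fix $Z$. It involves at most three types. Every light set disjoint from $Z$ lies in a star. Call a star {\em active} if it contains such a set, and {\em special} if it contains one properly. Condition \eqref{light2} has the following consequences.
\begin{enumerate}
\item[(a)] A star disjoint from $Z\cup P$ is active. An active star meeting $Z$ is special.
\item[(b)] A special star contains a marked word, and so does an active star meeting $P$. At most $8$ stars contain marked words.
\item[(c)] An active star contains at most $6$ words of $Z\cup P$. Hence at most $48$ words of $Z\cup P$ lie in active stars.
\end{enumerate}

We claim that some star is inactive. Suppose not. Call a word {\em mixed} if each of its stars contains a marked word. By (a) and (b), all words of $Z\cup P$ are mixed. A cell contains at most two mixed words, since its words have different values at any position.

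Assume that some marked word $u$ lies outside $Z\cup P$. By (C1) and (C2), its block has a maximum independent set containing $u$ and no other mixed word. This set is light and disjoint from $Z$, contrary to the choice of $Z$. So all marked words lie in $Z\cup P$.

Now let $A$ be a light set disjoint from $Z$ with $|A|<M$. It contains a marked word, which lies in $P$. Hence $o(A)\ge1$ and $d(A)=2$. So special stars exist only if $z=1$, and then they contain all marked words.

If $z=1$, the word of weight zero lies in $Z$, so its four stars are special. They contain a common marked word, which must be that word itself. This is absurd. If $z=0$, there is no special star, so $Z=\emptyset$ and the only marked word $u$ lies in $P$. Then $P$ contains a second word, although $u$ is the only mixed word. This proves the claim.

Next we remove the conditions imposed on $T$ by the special stars. If $T$ misses a light subset of $W$ in a star $S$, then $|T\cap S|\le2$. So if we drop the condition coming from $S$, the sets that we gain form a subcomplex. By (H2), this subcomplex is filtered by families in which $T\cap S$ is a prescribed set of at most two words. We do this for the special stars in turn. By the long exact sequences, it suffices to prove that every family
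\begin{multline*}
\mathcal G=\{T\supseteq Z\mid T\text{ meets all active stars that are not special,}\\
\text{and } T\cap S=E_S\text{ for all }S\in\DD\}
\end{multline*}
is acyclic, where $\DD$ is a set of special stars and $|E_S|\le2$.

We may assume that $\mathcal G\ne\emptyset$. Let $E=\bigcup E_S$, so that $|E|\le16$. The words outside the stars of $\DD$ form the set $\Omega'$ of all words over smaller sets $Y'_x$, with $|Y'_x|\ge q-8$. Let $Q$ consist of the stars outside $\DD$ which are special, are inactive, or meet $E$. Up to a shift, $\mathcal G$ is the family of Lemma \ref{stars}(ii) for $\Omega'$, $Z\cap\Omega'$ and $Q$.

We check the hypotheses of that lemma. The set $Q$ is nonempty by the claim, and it includes the stars meeting $Z\cap\Omega'$ by (a). Suppose that $Q$ contains all remaining stars at a position $x$. Since $q-8>8+16+48$, one of them is inactive and contains none of the $48$ words of (c). By (a), it contains a word of $Z\cup P$. All four stars of this word are inactive, so the word lies in $\Omega'$ and its stars lie in $Q$. Hence $\mathcal G$ is acyclic.
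\end{proof}

\begin{proof}[Proof of Theorem \ref{increase}]
First let $s=t$, and give weight $1$ to the words and weight $0$ to the new vertices. By Lemma \ref{large}, the light sets are exactly the stars. By Lemma \ref{stars}(i), $H_i(\Cov(\L_\Omega,\Omega))\ne0$ for some $i\le9q$. For $W=\Omega\setminus\{u\}$, the family $\Cov(\L_W,W)$ is acyclic by \eqref{dual} and Lemma \ref{stars}(ii), applied to $Z=\{u\}$ and the four stars of $u$. Now Lemma \ref{nerve} and \eqref{Tak} give
$$\depth R/I^{(t)}\le9q-1<81m^2.$$

Next let $s=t+1$ and let $\a$ be arbitrary. If $H_j(\D)\ne0$, then $5j+6>9m^3/4$ by Lemma \ref{nerve}(ii) and Proposition \ref{cases}. Hence $j\ge2m^3/5$. By Lemma \ref{nerve}(i), every nonempty face contributes at least $m^3$ to \eqref{Tak}. Therefore $\depth R/I^{(t+1)}\ge2m^3/5$.
\end{proof}

\end{document}
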